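\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,fullpage}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\IQ{\mathbb Q}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\AC{\mathbf{AC}}
\def\DC{\mathbf{DC}}
\def\ACD{\mathbf{AC}_{\IN}}
\def\ACDF{\mathbf{AC}_{\IN}^{fin}}
\def\Uw{\mathbf{Uwo}_{\IN}^{fin(I)}}
\def\BPI{\mathbf{BPI}}
\def\PPI{\mathbf{PPI}}
\def\PT{\mathbf{PT}}
\def\IDI{\mathbf{IDI}}
\def\CUC{\mathbf{CUC}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
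\newtheorem{remark}{Remark}
\newtheorem{example}{Example}


\begin{document}
\title[Eberlein spaces and partial prime ideals]{Eberlein spaces and the partial prime ideal axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E35, 54B10, 54D30, 46B26}
\keywords{Axiom of Choice, compactness, Eberlein spaces, Corson spaces, prime ideal theorem, Dedekind-finite sets}

\begin{abstract}
We determine the exact strength, over $\ZF$, of the statement that all closed subsets of cubes $[0,1]^I$ which lie in $c_0(I)$ are compact. It is equivalent to a partial form of the Boolean prime ideal theorem. In particular it holds as soon as every infinite set has a countably infinite subset; Morillon had derived it from countable choice. Countable choice for finite sets is equivalent to the countable compactness of these spaces. It does not give their compactness: we build a model of $\ZF$ in which every set is linearly orderable, and in which some closed convex subset of $[0,1]^{\IR}$ lying in $c_0(\IR)$ is not even convex-compact. Under the countable union theorem, we also determine the strength of the compactness of Corson spaces.
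\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our base theory is $\ZF$. Call a topological space {\em compact} when each family of closed sets with the finite intersection property ({\em FIP}) has a common point, and {\em closely compact} when, in addition, its non-empty closed sets admit a choice function. The compactness of all cubes $[0,1]^I$ is equivalent to the Boolean prime ideal theorem $\BPI$. We ask how much choice is needed for {\em $I$-Eberlein} spaces, that is, for closed subsets of $[0,1]^I$ which are contained in $c_0(I)$.

Morillon proved that these spaces are compact under the axiom of Dependent Choices $\DC$ (see \cite{Mo07}), and then under countable choice $\ACD$ (see \cite{Mo08,Mo10}). For closed sets which are bounded in $\ell^1(I)$, the result of \cite{Mo08} is sharp: their compactness is equivalent to countable choice for finite sets $\ACDF$, and no choice is needed when $I$ is linearly orderable. For general Eberlein spaces, this leaves a gap between $\ACDF$ and $\ACD$. Keremedis and Tachtsis \cite{KT} showed that compactness is unprovable in $\ZF$ even for closed sets of finitely supported functions. To our knowledge, the strength of neither statement has been determined.

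We show that both statements are equivalent to the following {\em partial prime ideal} axiom (see Theorem~\ref{th:main} and Corollary~\ref{cor:main}). Here $fin(X)$ is the set of finite subsets of $X$, and a filter {\em decides} $b$ if it contains $b$ or its complement.
\begin{quote}
$\PPI$: {\em Let $X$ be an infinite set, and let $(A_u)_{u\in fin(X)}$ be a family of finite subsets of a non-trivial Boolean algebra. Then there are an infinite set $Y\subseteq X$ and a proper filter which decides every element of $\bigcup_{u\in fin(Y)}A_u$.}
\end{quote}
Requiring $Y=X$ would give $\BPI$. The axiom $\PPI$ holds if every infinite set is Dedekind-infinite, which is strictly weaker than $\ACD$. Assuming that countable unions of countable sets are countable, we obtain a parallel equivalence for Corson spaces (Theorem~\ref{th:corson}).

We also settle what choice for finite sets can do. The axiom $\ACDF$ is equivalent to the countable compactness of Eberlein spaces, and to the compactness of the {\em Noetherian} ones (Theorem~\ref{th:fin}). This class contains the $\ell^1$-bounded spaces, and under $\DC$ it contains all Eberlein spaces. On the other hand, $\IR$-Eberlein spaces need not be compact, even if every set is linearly orderable (Theorem~\ref{th:model}). Our example is convex and fails to be convex-compact, so Questions~4 and~5 of \cite{Mo08} have negative answers. Question~3 of that paper has a positive answer, already in $\ZF$ (Proposition~\ref{prop:seq}).

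Sections~\ref{sec:axioms} and~\ref{sec:classes} introduce the axioms and the spaces. Section~\ref{sec:tools} contains our main tool, a choice-free construction of sets of coordinates to which the points of a closed set may be restricted. In $\ZFC$ such sets are a classical device for Eberlein and Corson compacta (see \cite{BRW}). Section~\ref{sec:fin} deals with choice for finite sets, and Section~\ref{sec:main} with $\PPI$. The model is built in Section~\ref{sec:model}, using Hrushovski's predimension method \cite{Hr}.

\section{Some consequences of $\AC$}\label{sec:axioms}
A set is {\em countable} if it injects into $\IN$, and {\em uncountable} otherwise. We write $X\preceq I$ when $X$ injects into $I$.

\subsection{Classical axioms}
Besides $\ACD$, $\DC$ and $\BPI$, we use the following statements. The names of the first two come from \cite{Mo08}.
\begin{itemize}
\item $\AC^{fin(I)}$: the non-empty finite subsets of $I$ admit a choice function.
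\item $\Uw$: every sequence of finite subsets of $I$ has a countable union.
\item $\IDI(I)$: every infinite subset of $I$ has a countably infinite subset.
\item $\CUC$: every sequence of countable sets has a countable union.
\end{itemize}
Asserting the first three for every $I$ gives, respectively, choice for finite sets $\AC^{fin}$, a well-known equivalent of $\ACDF$, and the axiom $\IDI$. Clearly $\AC^{fin(I)}\Rightarrow\Uw$, and both hold if $I$ is linearly orderable. The implications
$$\DC\Rightarrow\ACD\Rightarrow\IDI\Rightarrow\ACDF$$
are strict. Moreover $\ACD\Rightarrow\CUC$, $\BPI\not\Rightarrow\IDI$ and $\DC\not\Rightarrow\BPI$. For all this, see \cite{HR,Je}.

\subsection{The partial prime ideal axiom}
\begin{definition}
An {\em inverse system} on a set $X$ is a family $(P_u)_{u\in fin(X)}$ of non-empty {\em finite} sets, together with mappings $\pi_{uv}:P_v\to P_u$ for $u\subseteq v$, such that $\pi_{uu}$ is the identity and $\pi_{uv}\circ\pi_{vw}=\pi_{uw}$. A {\em thread over} $Y\subseteq X$ is a family $(p_u)_{u\in fin(Y)}$ with $p_u\in P_u$ and $\pi_{uv}(p_v)=p_u$ whenever $u\subseteq v$.
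\end{definition}

Given a set $I$, consider the {\em partial thread} axiom:
\begin{quote}
$\PT(I)$: {\em Every inverse system on an infinite set $X$, such that $X\preceq I$ and $\bigcup_uP_u\preceq I$, has a thread over some infinite subset of $X$.}
\end{quote}
We write $\PT$ for $\forall I\,\PT(I)$. Asking only for an infinite part of a solution is also the idea behind Flood's Ramsey-type K\"onig lemma in reverse mathematics \cite{Fl}.

\begin{proposition}\label{prop:axioms}
\begin{enumerate}[(i)]
\item $\PPI\Leftrightarrow\PT$.
\item Each of $\BPI$ and $\IDI$ implies $\PPI$. Hence $\PPI$ implies neither of them.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) $\Leftarrow$: Let $P_u$ be the set of atoms of the finite subalgebra generated by $\bigcup_{v\subseteq u}A_v$, and let $\pi_{uv}$ send each atom to the atom above it. The terms of a thread over $Y$ are non-zero and downward directed. They generate the required filter.

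$\Rightarrow$: Let $B$ be the direct limit of the algebras $\cP(P_u)$ along the homomorphisms $\pi_{uv}^{-1}$. It is non-trivial because no $P_u$ is empty. Let $A_u$ be the image of $\cP(P_u)$ in $B$, and apply $\PPI$. For $u\in fin(Y)$, the filter pulls back to an ultrafilter of $\cP(P_u)$, which is generated by a unique point $p_u$. These points form a thread.

(ii) An ultrafilter decides every element. Under $\IDI$, take $Y$ countably infinite. Then $\bigcup_{u\in fin(Y)}A_u$ is countable by $\ACDF$, and its elements can be decided one after the other. The last assertion follows from $\BPI\not\Rightarrow\IDI$ and $\DC\not\Rightarrow\BPI$.
\end{proof}

\begin{remark}\label{rem:coding}
Suppose that $\iota:fin(I)\to I$ is one-to-one; such a mapping exists for $I=\IR$. The injection $i\mapsto\iota(\{i\})$ omits $\iota(\varnothing)$, so $\IN\preceq I$. Kuratowski pairs give $I\times I\preceq I$. Thus every set obtained from $\IN$ and $I$ by finite products and the operation $fin$ injects into $I$.

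For such an $I$, the axiom $\PT(I)$ implies $\Uw$. Indeed, given finite sets $A_k\subseteq I$ ($k\in\IN$) and $u\in fin(\IN)$, let $P_u$ be the set of linear orders on $\bigcup_{k\le\max u}A_k$, with $P_\varnothing=\{\varnothing\}$. Use restrictions as the mappings $\pi_{uv}$. A thread over an infinite subset of $\IN$ linearly orders $\bigcup_kA_k$, so this union is countable.
\end{remark}

\section{Classes of closed subsets of $[0,1]^I$}\label{sec:classes}
\subsection{Eberlein, Corson and Noetherian spaces}
Cubes carry the product topology, and we identify $\{0,1\}^I$ with $\cP(I)$. The {\em support} of $x\in[0,1]^I$ is $\{i:x_i\neq0\}$.

\begin{definition}
Let $F$ be a closed subset of $[0,1]^I$. We say that $F$ is:
\begin{itemize}
\item {\em $I$-Eberlein} if $\{i:x_i\ge\varepsilon\}$ is finite for all $x\in F$ and $\varepsilon>0$;
\item {\em $I$-strong Eberlein} if $F\subseteq fin(I)$;
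\item {\em $I$-Corson} if all its points have countable support;
\item {\em Noetherian} if, for every $\varepsilon>0$, each non-empty subfamily of
$$\mathcal H_\varepsilon(F):=\{s\in fin(I):\exists x\in F\ \forall i\in s\ \ x_i\ge\varepsilon\}$$
has a maximal element for inclusion.
\end{itemize}
An {\em Eberlein} space is a space homeomorphic with an $I$-Eberlein space for some $I$. {\em Strong Eberlein} and {\em Corson} spaces are defined likewise.
\end{definition}

\begin{example}
A Noetherian closed set is $I$-Eberlein. If $F$ is bounded in $\ell^p(I)$ with $1\le p<\infty$, then for each $\varepsilon$ the members of $\mathcal H_\varepsilon(F)$ have bounded size, so $F$ is Noetherian. This covers the uniform Eberlein spaces of \cite{Mo08}.
\end{example}

\subsection{Dyadic covers}\label{subsec:dyadic}
As in \cite{BRW,Mo08}, we pass to a Cantor cube by means of binary expansions.

\begin{notation}
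Given $I$, put $J:=\IN\times I$ and $J_n:=\{0,\dots,n-1\}\times I$. Define $g:\cP(J)\to[0,1]^I$ by $g(z)_i:=\sum_{k:(k,i)\in z}2^{-k-1}$. The {\em dyadic cover} of a closed set $F\subseteq[0,1]^I$ is $Z:=g^{-1}[F]$.
\end{notation}

The mapping $g$ is continuous. It is onto, since each number in $[0,1]$ has a lexicographically greatest binary expansion. So $Z$ is closed, and if $Z$ is compact then so is $F$. If $(k,i)\in z\cap J_n$, then $g(z)_i\ge2^{-n}$. Hence, when $F$ is $I$-Eberlein, $z\cap J_n$ is finite for all $z\in Z$ and $n\in\IN$. When $F$ is $I$-Corson, every $z\in Z$ is countable.

By projecting to $I$, we see that under $\Uw$ every sequence of finite subsets of $J$ has a countable union.

\section{Tools for compactness (in $\ZF$)}\label{sec:tools}
\subsection{Sequential compactness}
\begin{proposition}\label{prop:seq}
Every sequence $(x^n)_{n\in\IN}$ in an $I$-Eberlein space $F$ has a convergent subsequence, which is uniformly definable from the sequence.
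\end{proposition}
\begin{proof}
For $i\in I$, consider the column $\gamma(i):=(x^n_i)_{n\in\IN}$. Each set
$$R_k:=\{\gamma(i): x^n_i\ge2^{-k}\text{ for some }n\le k\}$$
is finite, and is linearly ordered lexicographically. So $\bigcup_kR_k$, which contains all non-zero columns, has a definable enumeration. The Bolzano--Weierstrass theorem in $[0,1]$ gives definable subsequences. Diagonalization therefore defines an infinite set of integers along which every column converges. The limit belongs to $F$ because $F$ is closed.
\end{proof}

In the terminology of \cite{Mo08}, every Eberlein space has a witness of sequential compactness. Question~3 of \cite{Mo08} asks whether this follows from $\ACD$.

\begin{remark}
Under $\DC$, every $I$-Eberlein space is Noetherian. Otherwise we get $\varepsilon>0$, finite sets $s_0\subsetneq s_1\subsetneq\cdots$ and points $x^n\in F$ with $x^n\ge\varepsilon$ on $s_n$. The limit of a subsequence is then $\ge\varepsilon$ on the infinite set $\bigcup_ns_n$.
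\end{remark}

\subsection{Consistent assignments}
For $s,t\in fin(J)$, let $[s,t]$ be the basic clopen set $\{z\subseteq J: s\subseteq z,\ z\cap t=\varnothing\}$. By a {\em filter base} we mean a non-empty family of non-empty closed subsets of $\cP(J)$ which is closed under intersections of two members.

\begin{definition}
Let $\cF$ be a filter base. A pair $(s,t)$ of finite subsets of $J$ is {\em $\cF$-forbidden} if $[s,t]$ is disjoint from some member of $\cF$. An {\em assignment} is a mapping $p:D\to\{0,1\}$ with $D\subseteq J$. It is {\em $\cF$-consistent} if no pair $(s,t)$ with $s\subseteq p^{-1}(1)$ and $t\subseteq p^{-1}(0)$ is $\cF$-forbidden.
\end{definition}

The empty assignment is consistent, and so is a directed union of consistent assignments. When $\cF=\{Z\}$, we write $Z$ in place of $\cF$. If some member of $\cF$ is contained in $Z$, then every $\cF$-consistent assignment is $Z$-consistent.

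\begin{lemma}\label{lem:extend}
Let $p$ be $\cF$-consistent and let $W\subseteq J$ be well-ordered. Then $p$ has an $\cF$-consistent extension to $\dom p\cup W$, definable from $\cF$, $p$ and the well-order.
\end{lemma}
\begin{proof}
Let $j\notin\dom p$. If both extensions of $p$ to $j$ were inconsistent, there would be forbidden pairs $(s\cup\{j\},t)$ and $(s',t'\cup\{j\})$ with $s,s'\subseteq p^{-1}(1)$ and $t,t'\subseteq p^{-1}(0)$. Then $(s\cup s',t\cup t')$ would be forbidden, which is impossible. Now proceed by recursion along $W$, taking the value $0$ whenever this is consistent.
\end{proof}

\subsection{Saturated sets of coordinates}
\begin{definition}
For $s\in fin(J)$, let $M_{\cF}(s)$ be the set of those $t\in fin(J)$ which are minimal, for inclusion, such that $(s,t)$ is $\cF$-forbidden. A set $D\subseteq J$ is {\em $\cF$-saturated} if $t\subseteq D$ whenever $s\in fin(D)$ and $t\in M_{\cF}(s)$.
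\end{definition}

\begin{lemma}\label{lem:point}
If $D$ is $\cF$-saturated and $p:D\to\{0,1\}$ is $\cF$-consistent, then $p^{-1}(1)\in\bigcap\cF$.
\end{lemma}
\begin{proof}
Suppose that $z:=p^{-1}(1)$ lies outside some member of $\cF$. As this member is closed, there is a forbidden pair $(s,t)$ with $z\in[s,t]$. Shrinking $t$, we may assume that $t\in M_{\cF}(s)$. Since $s\subseteq D$, we get $t\subseteq D\setminus z=p^{-1}(0)$. This contradicts the consistency of $p$.
\end{proof}

\begin{notation}
Let $M_{\cF}(s,n):=\{t\in M_{\cF}(s):t\subseteq J_n,\ |t|\le n\}$. For $U\subseteq J$, define $h^0_{\cF}(U):=U$,
$$h^{n+1}_{\cF}(U):=h^n_{\cF}(U)\cup\bigcup\big\{t: t\in M_{\cF}(s,n)\text{ for some }s\in fin(h^n_{\cF}(U))\big\},$$
and $H_{\cF}(U):=\bigcup_nh^n_{\cF}(U)$.
\end{notation}

Each $t\in M_{\cF}(s)$ belongs to $M_{\cF}(s,n)$ for all large $n$, so $H_{\cF}(U)$ is $\cF$-saturated. The set $h^n_{\cF}(U)$ increases with $n$ and with $U$, and by induction it is the union of the $h^n_{\cF}(u)$ for $u\in fin(U)$. If all the sets $M_{\cF}(s,n)$ are finite, then $h^n_{\cF}(u)$ is finite for finite $u$. If they are all countable and $\CUC$ holds, then $H_{\cF}(u)$ is countable for finite $u$.

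\subsection{Counting minimal forbidden sets}
The next Lemma is a form of the $\Delta$-system argument.

\begin{lemma}\label{lem:delta}
Suppose that $M_{\cF}(s,n)$ is infinite ({\em resp.} uncountable). Then there are a clopen set $V$ such that $\cG:=\{K\cap V:K\in\cF\}$ is a filter base, and an infinite ({\em resp.} uncountable) set $X\subseteq fin(J_n)$, such that:
\begin{enumerate}[(a)]
\item each $j\in J$ belongs to only finitely ({\em resp.} countably) many members of $X$;
\item for every $t\in X$, the pair $(\varnothing,t)$ is $\cG$-forbidden.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\in fin(J)$, let $T_r:=\{t\in M_{\cF}(s,n):r\subseteq t\}$. This set is empty when $|r|>n$. So we may fix $r$ of largest size such that $T_r$ is infinite ({\em resp.} uncountable). Since $r$ is a proper subset of some member of $M_{\cF}(s)$, the pair $(s,r)$ is not $\cF$-forbidden. Hence $V:=[s,r]$ meets every member of $\cF$. Put $X:=\{t\setminus r:t\in T_r\}$. The choice of $r$ gives (a). For $t\in T_r$ we have $V\cap[\varnothing,t\setminus r]=[s,t]$, which gives (b).
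\end{proof}

\begin{lemma}\label{lem:finite}
Let $Z$ be the dyadic cover of a non-empty closed set $F$. If $F$ is $I$-Eberlein, then every $M_Z(s,n)$ is finite. If $F$ is $I$-Corson and $\CUC$ holds, then every $M_Z(s,n)$ is countable.
\end{lemma}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:delta} to $\cF=\{Z\}$ and take $z\in Z\cap V$. By (b), $z$ meets every member of $X$. Thus $X=\bigcup_{j\in z\cap J_n}\{t\in X:j\in t\}$. By (a) and Section~\ref{subsec:dyadic}, $X$ is finite in the first case and countable in the second, a contradiction.
\end{proof}

\section{Choice for finite sets and Eberlein spaces}\label{sec:fin}
\subsection{The obstruction to compactness}
\begin{proposition}\label{prop:obstruction}
Assume $\Uw$. Let $F$ be a non-compact $I$-Eberlein space, with dyadic cover $Z$. Then there are a filter base $\cG$ of subsets of $Z$, an integer $n$ and an infinite set $X\subseteq fin(J_n)$ such that:
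\begin{enumerate}[(a)]
\item each $j\in J$ belongs to only finitely many members of $X$;
\item for every $t\in X$, the pair $(\varnothing,t)$ is $\cG$-forbidden;
\item if $Y\subseteq X$ is infinite, no assignment with domain $H_Z(\bigcup Y)$ is $\cG$-consistent.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $Z$ is not compact, some filter base $\cF$ of subsets of $Z$ has empty intersection. If all the sets $M_{\cF}(s,n)$ were finite, then $H_{\cF}(\varnothing)$ would be countable, and Lemmas~\ref{lem:extend} and~\ref{lem:point} would give a point of $\bigcap\cF$. So Lemma~\ref{lem:delta} applies and yields (a) and (b).

Let $Y\subseteq X$, and let $p$ be a $\cG$-consistent assignment on $H_Z(\bigcup Y)$. Then $p$ is $Z$-consistent, so $z:=p^{-1}(1)$ belongs to $Z$ by Lemma~\ref{lem:point}. By (b), the finite set $z\cap J_n$ meets every member of $Y$. By (a), $Y$ is finite.
\end{proof}

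\subsection{Countable compactness and Noetherian spaces}
A space is {\em countably compact} if each decreasing sequence of non-empty closed sets has a common point.

\begin{theorem}\label{th:fin}
For every set $I$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Uw$;
\item every $I$-Eberlein space is countably compact;
\item every Noetherian closed subset of $[0,1]^I$ is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $(Z_k)_{k\in\IN}$ be the dyadic covers of a decreasing sequence of non-empty $I$-Eberlein spaces. Put $D_0:=\varnothing$ and
$$D_{n+1}:=D_n\cup\bigcup\{t:t\in M_{Z_k}(s,n)\text{ for some }k\le n\text{ and }s\subseteq D_n\}.$$
Each $D_n$ is finite by Lemma~\ref{lem:finite}. So $D:=\bigcup_nD_n$ is countable, and it is $Z_k$-saturated for every $k$. Lemma~\ref{lem:extend} gives an assignment $p$ on $D$ which is consistent for the filter base $\{Z_k:k\in\IN\}$. By Lemma~\ref{lem:point}, $p^{-1}(1)$ belongs to every $Z_k$.

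(i)$\Rightarrow$(iii). Suppose that $F$ is Noetherian and not compact. Take $\cG$, $n$ and $X$ as in Proposition~\ref{prop:obstruction}. Let $\mathcal S$ be the set of $s\in fin(J_n)$ such that $(s,\varnothing)$ is not $\cG$-forbidden; it contains $\varnothing$. Each $s\in\mathcal S$ is contained in a point of $Z$, so its projection to $I$ belongs to $\mathcal H_{2^{-n}}(F)$. Take a maximal projection. Among the finitely many members of $\mathcal S$ with this projection, take a maximal one, $s$. Then $s$ is maximal in $\mathcal S$.

By (a), some $t\in X$ is disjoint from $s$. By Lemma~\ref{lem:extend}, the assignment equal to $1$ on $s$ has a $\cG$-consistent extension to $s\cup t$. By (b), this extension takes the value $1$ at some $j\in t$. Then $s\cup\{j\}\in\mathcal S$, a contradiction.

(ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(i). We adapt the argument of \cite{FM,Mo08}. Let $(A_n)_{n\in\IN}$ be finite subsets of $I$, which we may take pairwise disjoint. Let $F$ consist of the $x\in[0,1]^I$ which are $\le2^{-n}$ on each $A_n$ and vanish elsewhere. It is Noetherian, since each $\mathcal H_\varepsilon(F)$ is finite. Let $F_m$ be the set of $x\in F$ which, for every $n\le m$, map $A_n$ bijectively onto $\{2^{-n}/k:1\le k\le|A_n|\}$. These sets are closed, non-empty and decreasing. A common point orders all the $A_n$ simultaneously, so their union is countable.
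\end{proof}

\subsection{$\AC^{fin(I)}$ and choice in closed sets}
\begin{proposition}\label{prop:loeb}
$\AC^{fin(I)}$ holds if and only if, in every $I$-Eberlein space, the non-empty closed sets admit a choice function.
\end{proposition}
\begin{proof}
A choice function for finite subsets of $I$ defines a linear order on each finite subset of $I$, hence on each finite subset of $J$. Let $F$ be a non-empty $I$-Eberlein space, with dyadic cover $Z$. The sets $h^n_Z(\varnothing)$ are finite by Lemma~\ref{lem:finite}, so we can define a well-order on $H_Z(\varnothing)$. Lemmas~\ref{lem:extend} and~\ref{lem:point} then define a point of $Z$, hence a point of $F$, uniformly in $F$. For the converse, consider the $I$-Eberlein space $\{z\subseteq I:|z|\le1\}$, whose finite subsets are closed.
\end{proof}

\begin{corollary}\label{cor:lo}
If $I$ is linearly orderable, then every $I$-Eberlein space is countably compact, and every Noetherian closed subset of $[0,1]^I$ is closely compact.
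\end{corollary}

\section{$\PPI$ and compactness of Eberlein spaces}\label{sec:main}
\subsection{Topological equivalents of $\PPI$}
\begin{theorem}\label{th:main}
Let $I$ be a set such that $fin(I)\preceq I$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\PT(I)$;
\item every $I$-Eberlein space is compact;
\item every $I$-strong Eberlein space is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By Remark~\ref{rem:coding}, $\Uw$ holds. Suppose that some $I$-Eberlein space is not compact, and take $Z$, $\cG$ and $X$ as in Proposition~\ref{prop:obstruction}. For $u\in fin(X)$, put
$$D_u:=h_Z^{|u|}\big(\textstyle\bigcup u\big).$$
This set is finite by Lemma~\ref{lem:finite}, and it increases with $u$. Let $P_u$ be the set of $\cG$-consistent assignments with domain $D_u$. It is finite, and it is non-empty by Lemma~\ref{lem:extend}. With the restriction mappings, we obtain an inverse system on $X$.

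By Remark~\ref{rem:coding}, both $X$ and $\bigcup_uP_u$ inject into $I$. So there is a thread $(p_u)$ over an infinite set $Y\subseteq X$. Its union is a $\cG$-consistent assignment with domain $\bigcup_{u\in fin(Y)}D_u$. Every finite subset of $Y$ is contained in arbitrarily large finite subsets of $Y$, so this domain is $H_Z(\bigcup Y)$. This contradicts Proposition~\ref{prop:obstruction}(c).

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $(P_u)$ be an inverse system on an infinite set $X$, as in $\PT(I)$. The set $L:=\{(u,p):u\in fin(X),\ p\in P_u\}$ injects into $I$. Let $F\subseteq\cP(L)$ be the set of graphs of threads over subsets of $X$. A set $z\subseteq L$ belongs to $F$ if and only if:
\begin{itemize}
\item $z$ is a function whose domain contains $\varnothing$ and is closed under finite unions;
\item $(v,p)\in z$ and $u\subseteq v$ imply $(u,\pi_{uv}(p))\in z$.
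\end{itemize}
Since $P_u$ is finite, the condition $u\in\dom z$ is clopen. Hence $F$ is closed. If there is no thread over an infinite set, then all members of $F$ are finite, so $F$ is compact by (iii). The closed sets $\{z\in F:u\in\dom z\}$, for $u\in fin(X)$, have the {\em FIP}, because each $p\in P_v$ determines a thread over $v$. A common point of these sets is a thread over $X$, a contradiction.
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{cor:main}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\PPI$;
\item every Eberlein space is compact;
\item for every $I$, each closed subset of $[0,1]^I$ whose points have finite support is compact;
\item every strong Eberlein space is compact.
\end{enumerate}
They all follow from $\IDI$. Moreover, all Eberlein spaces are closely compact if and only if both $\PPI$ and $\AC^{fin}$ hold.
\end{corollary}
\begin{proof}
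By iterating $I\mapsto I\cup fin(I)$ and taking the union, we see that every set is contained in a set $I'$ with $fin(I')\subseteq I'$. Extension by zero identifies $[0,1]^I$ with a closed subset of $[0,1]^{I'}$. Statement (iii) lies between (ii) and (iv). Now apply Theorem~\ref{th:main} and Propositions~\ref{prop:axioms} and~\ref{prop:loeb}.
\end{proof}

The sufficiency of $\IDI$ has a local form, valid for every index set.

\begin{corollary}\label{cor:idi}
If $\Uw$ and $\IDI(I)$ hold, then every $I$-Eberlein space is compact. In particular, if there is no infinite Dedekind-finite set of reals, then every $\IR$-Eberlein space is closely compact.
\end{corollary}
\begin{proof}
Otherwise, take $Z$, $\cG$, $n$ and $X$ as in Proposition~\ref{prop:obstruction}. The set $\bigcup X\subseteq J_n$ is infinite, so by $\IDI(I)$ it contains a one-to-one sequence $(w_m)$. The set $Y_m$ of members of $X$ which meet $\{w_0,\dots,w_m\}$ is finite by (a), and $Y:=\bigcup_mY_m$ is infinite. Then $H_Z(\bigcup Y)=\bigcup_mh^m_Z(\bigcup Y_m)$ is countable, and Lemma~\ref{lem:extend} contradicts (c). For the last assertion, add Proposition~\ref{prop:loeb}.
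\end{proof}

\subsection{Corson spaces}
Consider the uncountable analogue of $\PPI$:
\begin{quote}
$\PPI_1$: {\em Let $X$ be an uncountable set, and let $(A_u)_{u\in fin(X)}$ be a family of countable subsets of a non-trivial Boolean algebra. Then there are an uncountable set $Y\subseteq X$ and a proper filter which decides every element of $\bigcup_{u\in fin(Y)}A_u$.}
\end{quote}

\begin{theorem}\label{th:corson}
Assume $\CUC$. Then every Corson space is compact if and only if $\PPI_1$ holds.
\end{theorem}
\begin{proof}
$\Leftarrow$: Let $Z$ be the dyadic cover of an $I$-Corson space. Suppose that some filter base $\cF$ of subsets of $Z$ has empty intersection. By Lemmas~\ref{lem:extend} and~\ref{lem:point}, $H_{\cF}(\varnothing)$ is uncountable, so some $M_{\cF}(s,n)$ is uncountable. Take $\cG$ and an uncountable $X$ as in Lemma~\ref{lem:delta}.

Let $B$ be the algebra of all subsets of $\cP(J)$, modulo the ideal of sets which are disjoint from some member of $\cG$. Let $b_j$ be the class of $[\{j\},\varnothing]$. For $u\in fin(X)$, the set $A_u:=\{b_j:j\in H_Z(\bigcup u)\}$ is countable by Lemma~\ref{lem:finite}. Take $Y$ and a filter given by $\PPI_1$. For $j\in H_Z(\bigcup Y)$, put $p(j):=1$ if $b_j$ is in the filter, and $p(j):=0$ otherwise. The filter is proper and decides these $b_j$, so $p$ is $\cG$-consistent. By Lemma~\ref{lem:point}, $p^{-1}(1)$ belongs to $Z$, hence is countable. It meets every member of $Y$ by (b). So $Y$ is countable by (a) and $\CUC$, a contradiction.

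$\Rightarrow$: We may assume that each $A_u$ is closed under complements. Let $L$ be the disjoint union of $X$ and $\{(u,b):u\in fin(X),\ b\in A_u\}$. Let $F$ be the set of $z\subseteq L$ such that:
\begin{itemize}
\item for $u\in fin(X)$ and $b\in A_u$, we have $u\subseteq z$ if and only if $(u,b)\in z$ or $(u,\neg b)\in z$;
\item if $(u_1,b_1),\dots,(u_k,b_k)\in z$, then $b_1\wedge\dots\wedge b_k\ne0$.
\end{itemize}
This set is closed. If the conclusion of $\PPI_1$ fails, then $z\cap X$ is countable for every $z\in F$. By $\CUC$, $F$ is then $L$-Corson, hence compact. For finite $Y$, the set $\bigcup_{u\subseteq Y}A_u$ is countable, so some proper filter decides all its elements. Thus the closed sets $\{z\in F:x\in z\}$, for $x\in X$, have the {\em FIP}. A common point contains $X$, a contradiction.
\end{proof}

\begin{remark}
Suppose that $\omega_1$ injects into every uncountable set, and that choice holds for families indexed by $\omega_1$. Then $\CUC$ holds, and so does $\PPI_1$: for $Y$ of size $\aleph_1$, the elements to be decided form a well-orderable set. So Corson spaces are compact.

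The axiom $\DC$ does not suffice. It is consistent with $\DC$ that some $\omega_1$-sequence of pairs has no choice function (see \cite[Chapter~8]{Je}). The graphs of the choice functions defined on initial segments of $\omega_1$ then form a non-compact Corson space.
\end{remark}

\section{A non-compact $\IR$-Eberlein space}\label{sec:model}
We now show that the word ``Noetherian'' cannot be removed from Corollary~\ref{cor:lo}. We add Cohen reals indexed by a homogeneous structure, a method used for example in \cite{FT}. The structure is a variant of Hrushovski's \cite{Hr}. Orientations of sparse graphs of this kind were used in \cite{EHN} to prove that their automorphism groups are not amenable, and the use of Hall's theorem below comes from that circle of ideas.

\subsection{A generic hypergraph}
In this subsection we work in $\ZFC$. A {\em hypergraph} is a set of vertices with a set of {\em edges}; each edge is a finite set of at least three vertices and has a colour, $0$ or $1$. A subset carries the edges which it contains, and an embedding is an isomorphism onto a subset. For a finite hypergraph $A$, let
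$$\delta(A):=|A|-\sum_{e\text{ edge of }A}(|e|-2).$$
For a finite subset $E$ of a hypergraph $A$, write $E\le A$ if $\delta(B)>\delta(E)$ for every finite $B$ with $E\subsetneq B\subseteq A$. If $A\cap A'=E$, the {\em free amalgam} $A\otimes_EA'$ is $A\cup A'$ with only the edges of $A$ and those of $A'$.

We have $\delta(B\cup B')+\delta(B\cap B')\le\delta(B)+\delta(B')$, with equality when each edge of $B\cup B'$ lies in $B$ or in $B'$. This gives the usual properties:
\begin{itemize}
\item If $E\le A$ and $B\subseteq A$, then $E\cap B\le B$. Indeed, for $E\cap B\subsetneq B'\subseteq B$ we have $\delta(B')-\delta(E\cap B)\ge\delta(E\cup B')-\delta(E)>0$.
\item The relation $\le$ is transitive. Indeed, if $E\le A\le C$ and $E\subsetneq B\subseteq C$, then $\delta(B)\ge\delta(B\cap A)\ge\delta(E)$, and one inequality is strict. Consequently $E,E'\le A$ implies $E\cap E'\le A$.
\item If $E\le A'$, then $A\le A\otimes_EA'$, because $\delta(B)-\delta(A)=\delta(B\cap A')-\delta(E)$ for $B\supseteq A$.
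\end{itemize}
So the finite hypergraphs $A$ with $\varnothing\le A$ form an amalgamation class for $\le$, with countably many isomorphism types. Its Fra\"\i ss\'e limit (see \cite[Section~2.1]{EHN}) is a countably infinite hypergraph $N$ with the following properties, where a {\em strong} set means a finite set $A\le N$.
\begin{itemize}
\item[(N1)] The empty set is strong, and every finite subset of $N$ lies in a strong set.
\item[(N2)] If $A$ is strong and $A\le C$ with $C$ finite, then some embedding of $C$ into $N$ is the identity on $A$ and has a strong image.
\item[(N3)] Every isomorphism between strong sets extends to an automorphism of $N$.
\end{itemize}
Let $\Gamma:=\Aut(N)$, and let $\fix(E)$ denote the pointwise stabilizer of $E$ in $\Gamma$.

\begin{lemma}\label{lem:colour}
For every strong set $A$ there is $\chi:A\to\{0,1\}$ such that, for $c\in\{0,1\}$, each edge of $N$ of colour $c$ contains at most two points of $\chi^{-1}(c)$.
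\end{lemma}
\begin{proof}
For every set $\mathcal E$ of edges of $A$ we have $\delta(\bigcup\mathcal E)\ge0$, whence $|\bigcup\mathcal E|\ge\sum_{e\in\mathcal E}(|e|-2)$. By Hall's marriage theorem, the edges $e$ of $A$ have pairwise disjoint subsets $e'$ with $|e'|=|e|-2$. Give $\chi$ the value $1-c$ on $e'$, where $c$ is the colour of $e$, and the value $0$ at the remaining points. This deals with the edges of $A$. Any other edge $e$ meets $A$ in at most one point, since $0<\delta(A\cup e)-\delta(A)\le2-|e\cap A|$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $E\subseteq A$ be strong sets, $a\in A\setminus E$, $n\ge3$ and $c\in\{0,1\}$. There are $\sigma_1,\dots,\sigma_n\in\fix(E)$, with $\sigma_1$ the identity, such that the sets $\sigma_k[A\setminus E]$ are pairwise disjoint and $\{\sigma_1a,\dots,\sigma_na\}$ is an edge of colour $c$.
\end{lemma}
\begin{proof}
Amalgamate freely over $E$ copies $A_1=A,A_2,\dots,A_n$ of $A$. Add one edge $e$ of colour $c$, consisting of the $n$ copies of $a$, and call the result $C$. Let $A_1\subsetneq B\subseteq C$, and put $d:=\sum_{k\ge2}(\delta(B\cap A_k)-\delta(E))$. If $e\not\subseteq B$, then $\delta(B)-\delta(A_1)=d>0$. If $e\subseteq B$, then each term of $d$ is at least $1$, so $\delta(B)-\delta(A_1)=d-(n-2)>0$. Thus $A_1\le C$, and by symmetry $A_k\le C$ for all $k$. Apply (N2) and (N3).
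\end{proof}

\begin{lemma}\label{lem:chain}
Let $E,E'\subseteq A$ be strong sets, $E_0:=E\cap E'$ and $m:=\delta(A)+3$. There are a finite hypergraph $P$ and embeddings $f_0,\dots,f_m:A\to P$, equal to the identity on $E_0$, whose images $A_k$ cover $P$ and satisfy:
\begin{enumerate}[(i)]
\item $f_k$ and $f_{k-1}$ agree on $E$ for odd $k$ and on $E'$ for even $k$, and $f_k(a)=f_l(b)$ implies $a=b$;
\item $A_k\le P$ for every $k$;
\item $A_0\cup A_m=A_0\otimes_{E_0}A_m$ and $A_0\cup A_m\le P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $P_0=A_0=A$. Obtain $P_k$ by freely amalgamating $P_{k-1}$ with a new copy $A_k$ of $A$ over $F_k$, where $F_k:=f_{k-1}[E]$ for odd $k$ and $F_k:=f_{k-1}[E']$ for even $k$, with the identifications prescribed in (i). Let $P:=P_m$. Then (i) holds. By induction $F_k\le P_{k-1}$ and $F_k\le A_k$, so $P_{k-1}\le P_k$ and $A_k\le P_k$. This gives (ii).

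Since $F_k\cap F_{k+1}=E_0$, we have $A_k\cap A_l=E_0$ when $|k-l|\ge2$. Every edge lies in some $A_k$, and $m\ge3$. The first half of (iii) follows, and so $\delta(A_0\cup A_m)=2\delta(A)-\delta(E_0)\le2\delta(A)$.

Let $A_0\cup A_m\subsetneq B\subseteq P$. Then
$$\delta(B)=\delta(A)+\sum_{k=1}^md_k,\qquad\text{where }d_k:=\delta(B\cap A_k)-\delta(B\cap F_k).$$
As $B\cap F_k\le B\cap A_k$, we have $d_k\ge0$, with equality only if $B\cap A_k\subseteq F_k$. If $d_k\ge1$ for all $k<m$, then $\delta(B)>2\delta(A)$ and we are done. Otherwise $B\cap A_k\subseteq F_k$ for some $k$ with $1\le k<m$, and then $B\cap F_{k+1}=E_0$. In this case $B$ is the free amalgam over $E_0$ of $B':=B\cap P_k$ and $B'':=B\cap\bigcup_{l>k}A_l$. We have $A_0\subseteq B'$ and $A_m\subseteq B''$, and at least one inclusion is strict. By (ii),
$$\delta(B)=\delta(B')+\delta(B'')-\delta(E_0)>2\delta(A)-\delta(E_0).$$
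\end{proof}

\subsection{The symmetric model}
We use the standard theory of symmetric extensions (see \cite[Chapter~5]{Je}), over a ground model of $\ZFC+V=L$. Conditions are the finite partial functions from $N\times\IN$ to $\{0,1\}$, and $\Gamma$ acts on the first coordinate. A {\em support} of a name is a strong set $E$ such that $\fix(E)$ fixes the name. A name is symmetric if it has a support. Let $G$ be generic, and let $\cM$ be the model of $\ZF$ formed by the values of the hereditarily symmetric names.

Each $a\in N$ gives a Cohen real $r_a$, with canonical name $\dot r_a$. These reals are pairwise distinct, and $\sigma\dot r_a=\dot r_{\sigma a}$. We view them as elements of $\IR$. The set $I:=\{r_a:a\in N\}$, and the hypergraph on $I$ transported from $N$, have $\Gamma$-invariant names. So they belong to $\cM$.

\begin{lemma}\label{lem:large}
In $\cM$, for all $n\ge3$ and $c\in\{0,1\}$, every infinite subset $S$ of $I$ contains an edge of size $n$ and colour $c$.
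\end{lemma}
\begin{proof}
Let $\dot S$ be a name for $S$ with support $E$. Take $a\notin E$ and $p\in G$ such that $p\Vdash\dot r_a\in\dot S$. Let $q$ extend $p$. Let $A$ be a strong set containing $E$, $a$ and all vertices mentioned by $q$, and apply Lemma~\ref{lem:edge}. The conditions $\sigma_kq$ agree on $E$, and outside $E$ they mention disjoint sets of vertices. Their union is thus a condition. It extends $q$ and forces $\dot r_{\sigma_ka}\in\dot S$ for every $k$. The conclusion follows by genericity.
\end{proof}

Next we prove that least supports exist, as they do in Cohen's model (see \cite{HL,Je}).

\begin{lemma}\label{lem:support}
Suppose that $x\in\cM$ has hereditarily symmetric names $\dot x$ and $\dot x'$, with supports $E$ and $E'$. Then it has one with support $E_0:=E\cap E'$.
\end{lemma}
\begin{proof}
Take $p\in G$ forcing $\dot x=\dot x'$. We claim that if $\sigma\in\fix(E_0)$ and $q$ extends both $p$ and $\sigma p$, then some extension of $q$ forces $\dot x=\sigma\dot x$.

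Let $A$ be a strong set containing $E$, $E'$ and the vertices mentioned by $p$. Let $Q$ be a strong set containing $A$, $\sigma[A]$ and the vertices mentioned by $q$. Put $\tau_0:=\mathrm{id}$ and $\tau_1:=\sigma$. Let $f:A\to A^*$ be an isomorphism onto a new copy of $A$ over $E_0$, and let $C_0:=Q\otimes_{E_0}A^*$. Then $Q\le C_0$. For $l=0,1$, the set $B_l:=\tau_l[A]\cup A^*$ is a free amalgam over $E_0$. Also $B_l\le C_0$, because $C_0=Q\otimes_{\tau_l[A]}B_l$.

By Lemma~\ref{lem:chain}(iii), we may take a copy $(P^l,f^l_0,\dots,f^l_m)$ of the chain of that Lemma with $f^l_0=\tau_l|_A$ and $f^l_m=f$. Amalgamate freely $C_0$ with $P^0$ over $B_0$, and the result with $P^1$ over $B_1$. This gives a hypergraph $C$ with $Q\le C$, $P^0\le C$ and $P^1\le C$. By (N2) we may regard $C$ as a strong subset of $N$ containing $Q$. By (N3), each $f^l_k$ extends to some $\pi^l_k\in\Gamma$.

We check that $q$ and all the $\pi^l_kp$ are compatible. For fixed $l$, the conditions $\pi^l_kp$ are compatible by the last clause of Lemma~\ref{lem:chain}(i). Their union mentions only vertices of $P^l$. On $A^*$ it is the image of $p$ under $f$. On $P^l\cap Q=\tau_l[A]$ it is $\tau_lp$, which is contained in $q$. Since $P^0\cap P^1\subseteq Q\cup A^*$, the union $q'$ of $q$ and all the $\pi^l_kp$ is a condition.

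The condition $q'$ forces $\pi^l_k\dot x=\pi^l_k\dot x'$ for all $k$ and $l$. We have $\pi^l_k\dot x=\pi^l_{k-1}\dot x$ for odd $k$, and $\pi^l_k\dot x'=\pi^l_{k-1}\dot x'$ for even $k$. Hence $q'\Vdash\pi^l_0\dot x=\pi^l_m\dot x$. But $\pi^l_0\dot x=\tau_l\dot x$ and $\pi^0_m\dot x=\pi^1_m\dot x$. So $q'\Vdash\dot x=\sigma\dot x$, which proves the claim.

By the claim and genericity, $(\sigma\dot x)^G=x$ whenever $\sigma\in\fix(E_0)$ and $\sigma p\in G$. The name
$$\dot y:=\{(\sigma\dot z,\sigma q):\sigma\in\fix(E_0),\ \dot z\in\dom\dot x,\ q\supseteq p,\ q\Vdash\dot z\in\dot x\}$$
is hereditarily symmetric, with support $E_0$. Taking $\sigma=\mathrm{id}$ shows that $x\subseteq\dot y^G$. Conversely, if $\sigma$, $\dot z$ and $q$ are as in the definition of $\dot y$ and $\sigma q\in G$, then $\sigma p\in G$ and $(\sigma\dot z)^G\in(\sigma\dot x)^G=x$. So $\dot y^G=x$.
\end{proof}

\begin{proposition}\label{prop:order}
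In $\cM$, every set $S$ injects into $\IR\times\alpha$ for some ordinal $\alpha$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:support}, for each $x\in S$ there is a least set $E(x)$ which supports a hereditarily symmetric name of $x$. Consider the pairs $(\dot x,\bar a)$, where $\dot x$ is a hereditarily symmetric name and $\bar a$ is a one-to-one enumeration of a support of $\dot x$. In the ground model, take a $\Gamma$-invariant set $\mathcal N$ of such pairs. By including all pairs below a large rank, we ensure that for each $x\in S$ and each enumeration $\bar a$ of $E(x)$, some $(\dot x,\bar a)\in\mathcal N$ satisfies $\dot x^G=x$. Still in the ground model, index the $\Gamma$-orbits of $\mathcal N$ by an ordinal $\alpha$, and let $o(\dot x,\bar a)$ be the index of the orbit of $(\dot x,\bar a)$.

Write $r_{\bar a}$ for the tuple of reals corresponding to $\bar a$. The set
$$R:=\{(\dot x^G,r_{\bar a},o(\dot x,\bar a)):(\dot x,\bar a)\in\mathcal N\}$$
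has a $\Gamma$-invariant, hereditarily symmetric name, so $R\in\cM$. The last two coordinates of a triple in $R$ determine the first. Indeed, $r_{\bar a}$ determines $\bar a$, and an automorphism which fixes $\bar a$ fixes $\dot x$.

Now work in $\cM$. For $x\in S$, the tuples which occur with $x$ in $R$ have a smallest range, namely $\{r_a:a\in E(x)\}$. Let $\bar r(x)$ be its increasing enumeration, and let $\beta(x)$ be the least $\beta$ with $(x,\bar r(x),\beta)\in R$. The mapping $x\mapsto(\bar r(x),\beta(x))$ is one-to-one, and finite sequences of reals can be coded by reals.
\end{proof}

\subsection{Failure of convex-compactness}
Following \cite{Mo08}, call a subset $C$ of a power of $\IR$ {\em convex-compact} if, whenever the traces on $C$ of a family of closed convex sets have the {\em FIP}, these traces have a common point.

\begin{theorem}\label{th:model}
If $\ZF$ is consistent, then so is $\ZF$ together with the following statements:
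\begin{enumerate}[(i)]
\item every set is linearly orderable (so $\AC^{fin}$ holds);
\item some closed convex subset of $[0,1]^{\IR}$, all of whose points have finite support, is not convex-compact;
\item some $\IR$-strong Eberlein space is not compact.
\end{enumerate}
\end{theorem}
\begin{proof}
We work in $\cM$, where (i) holds by Proposition~\ref{prop:order}. Since $I\times\{0,1\}\preceq\IR$, it is enough to find the examples in $[0,1]^{I\times\{0,1\}}$. Let $C$ be the set of points $x$ of this cube such that
$$\sum_{i\in e}x_{i,c}\le2\qquad\text{for }c\in\{0,1\}\text{ and every edge $e$ of colour $c$.}$$
It is closed and convex. Let $x\in C$ and $\varepsilon>0$. The set $\{i:x_{i,c}\ge\varepsilon\}$ contains no edge of colour $c$ and size greater than $2/\varepsilon$, so it is finite by Lemma~\ref{lem:large}. Thus $C$ is Eberlein.

Suppose that some point of $C$ has infinite support. This support is a countable union of finite sets, and $I$ is linearly ordered. So $I$ contains a one-to-one sequence $(i_k)_{k\in\IN}$. Consider the mappings $\chi:\{i_0,\dots,i_k\}\to\{0,1\}$ such that, for both values of $c$, the set $\chi^{-1}(c)$ contains no edge of colour $c$. By Lemma~\ref{lem:colour} they form an infinite subtree of the binary tree, which has an infinite branch. This branch takes some value $c$ on an infinite set, and that set contains no edge of colour $c$. This contradicts Lemma~\ref{lem:large}. So all points of $C$ have finite support.

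For $i\in I$, let $K_i$ be the closed half-space $\{x:x_{i,0}+x_{i,1}\ge1\}$. Given finitely many elements of $I$, take a strong set $A$ containing the corresponding vertices, and take $\chi$ as in Lemma~\ref{lem:colour}. The indicator of the finite set $\{(r_a,\chi(a)):a\in A\}$ belongs to $C$, and to $K_{r_a}$ for all $a\in A$. Hence the traces of the $K_i$ on $C':=C\cap\{0,1\}^{I\times\{0,1\}}$ have the {\em FIP}. As $I$ is infinite, no point of $C$ belongs to all the $K_i$. So $C$ is not convex-compact, and the strong Eberlein space $C'$ is not compact.
\end{proof}

The set $C$ is both Eberlein and Corson, so it answers Questions~4 and~5 of \cite{Mo08}. Together with Corollary~\ref{cor:main}, Theorem~\ref{th:model} also shows that $\PPI$ does not follow from the linear orderability of all sets. We leave two problems open.

\begin{question}
What is the exact strength of the convex-compactness of all convex Eberlein subsets of cubes?
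\end{question}

\begin{question}
What is the exact strength of the compactness of Corson spaces when $\CUC$ is not assumed?
\end{question}

\end{document}
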